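\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\D{{\mathcal E}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\conv}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\bar}{\overline}

\begin{document}

\title{\Large\bf A short proof of the convergence of discrete local times\\ for reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
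A theorem of Fan states that simple random walks on the lattice points of a bounded Lipschitz domain, together with their discrete local times, converge in law to reflected Brownian motion and its boundary local time. The original proof rests on Gaussian bounds and a local limit theorem up to the boundary. We give a proof which uses neither, and which does not assume the invariance principle for the walks. The boundary enters through one trace inequality, obtained by summing along lattice rays. This inequality gives convergence of the Robin semigroups, and these determine the joint law.
\end{abstract}

\section{Introduction}

Throughout, $D$ is a bounded Lipschitz domain in $\R^d$, $d\geq1$, and $\sigma$ is the surface measure of $\partial D$. \emph{Reflected Brownian motion} (RBM) is the diffusion $X$ on $\bar D$ whose Dirichlet form on $L^2(D)$ is
\[
\D(f,g)=\frac12\int_D\nabla f\cdot\nabla g\,dx,\qquad f,g\in W^{1,2}(D).
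\]
Its \emph{boundary local time} $L$ is the positive continuous additive functional with Revuz measure $\sigma/2$. Both are defined for every starting point \cite{BH}. Until the first visit to $\partial D$, the process $X$ is a Brownian motion and $L=0$. For $\theta\geq0$, the Feynman--Kac formula \cite[Theorem 6.1.1]{FOT} says that
\[
P^\theta_tf(x):=\E^x\big[e^{-\theta L_t}f(X_t)\big]
\]
is the semigroup on $L^2(D)$ associated with the \emph{Robin form}
\begin{equation}\label{E:Robin}
\D(f,g)+\frac\theta2\int_{\partial D}fg\,d\sigma,\qquad f,g\in W^{1,2}(D).
\end{equation}
Boundary values may be read as traces or as quasi-continuous versions. The two agree $\sigma$-a.e., since both are limits of smooth approximations.

Burdzy and Chen \cite{BC08,BC13} obtained RBM as a limit of simple random walks. Fan \cite{Fan} attached to such walks a weighted occupation time $L^{(k)}$ of the boundary layer, and showed that the walk and $L^{(k)}$ converge jointly to $(X,L)$. He expresses the moments of $L^{(k)}$ through the discrete heat kernel and identifies each subsequential limit as an additive functional with the right Revuz measure. For this he imports from \cite{CF} a Gaussian upper bound, H\"older continuity and a local limit theorem, all uniform up to $\partial D$. These in turn come from a discrete relative isoperimetric inequality. Later work also depends on heat kernels. Dello Schiavo, Portinale and Sau \cite{DPS} use heat kernel estimates to prove convergence of discrete Robin semigroups in Lipschitz domains. Noda's general theorem on additive functionals \cite{Noda} takes convergence of heat kernels as a hypothesis.

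\medskip
\noindent{\bf Question:} Can the joint convergence be proved without estimating the discrete heat kernel in $D$?
\medskip

We show that it can. The finite-dimensional laws of $(X,L)$ are determined by products of the operators $P_t^\theta$, so it is enough to pass to the limit in the weak form of the discrete Robin problem. Only the boundary term needs an argument, and two observations dispose of it. First, the solutions are uniformly bounded, so a part of the boundary of small measure can be ignored. Second, by Rademacher's theorem, most vertices near $\partial D$ are joined to the interior by a straight lattice ray. A telescoping sum along these rays controls the boundary term.

The other tools are familiar. Resolvent convergence on varying spaces is the subject of \cite{KS}. Chen and Li \cite{CL} recently used it, without heat kernels, to identify limits of stationary reflected chains. The proof of Theorem \ref{T:Semigroup} follows the same general scheme with a boundary term added. Summation along lines is the usual route to discrete trace inequalities on polygonal domains \cite[Lemma 10.5]{EGH}. As in \cite{BC08}, tightness comes from the Lyons--Zheng decomposition \cite{LZ}, which we use in the discrete form of \cite{NPSS}. The plan of deducing fixed starting points from the stationary case is also that of Burdzy and Chen. Our contribution is the treatment of the boundary in Lemmas \ref{L:Rays}--\ref{L:Compact} and the resulting short route to the theorem.

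Section 2 recalls the discrete local time and Section 3 states the theorem. Section 4 proves the trace inequality and the convergence of semigroups. Section 5 completes the proof and shows by an example that the choice of edges matters. Variable coefficients are treated in Section 6.

\section{Discrete local time}

Write $\eps=2^{-k}$. The letter $C$ denotes positive constants independent of $k$. The graph $D^{(k)}$ has vertex set $D\cap\eps\Z^d$, and $x\sim y$ when $|x-y|=\eps$. Let $v_k(x)$ be the degree of $x$ and let $m_k(x)=\eps^dv_k(x)/2d$. Isolated vertices, where $m_k=0$ and \eqref{E:Lk} below has no meaning, are discarded. The graph need not be connected. Other conventions are discussed in Remark \ref{R:Graph}.

The walk $X^{(k)}$ jumps to a uniformly chosen neighbor. Its holding times are exponential with mean $q:=\eps^2/d$ (continuous time) or equal to $q$ (discrete time).

The scheme of \cite{Fan} starts from finite Borel partitions $\Lambda^{(k)}$ of $\partial D$ such that
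\begin{enumerate}
\item[(a)] each piece $\lambda$ has $\sigma(\lambda)\leq C\eps^{d-1}$;
\item[(b)] a ball of radius $s$ centered in $\bar D$ meets at most $C(1\vee s/\eps)^{d-1}$ pieces;
\item[(c)] $\sum_\lambda\sigma(\lambda)\osc_\lambda f\to0$ for each $f\in\mathcal C(\partial D)$.
\end{enumerate}
For instance, one can cut $\partial D$ along the lattice cubes.

\begin{definition}[Fan]\label{D:Local}
Fix $\alpha>0$. Suppose that for each $\lambda\in\Lambda^{(k)}$ we are given a non-empty set $D^{(k)}_\lambda$ of vertices within distance $\alpha\eps$ of $\lambda$. Put $\sigma_k(z)=\sum_{\lambda:\,z\in D^{(k)}_\lambda}\sigma(\lambda)/\#D^{(k)}_\lambda$. The \emph{discrete local time} is
\begin{equation}\label{E:Lk}
L^{(k)}_t=\int_0^tV_k(X^{(k)}_s)\,ds,\qquad V_k(z)=\frac{\sigma_k(z)}{2m_k(z)}.
\end{equation}
\end{definition}

\begin{remark}
(i) Let $S_k=\{z\in D^{(k)}:\dist(z,\partial D)\leq\alpha\eps\}$. All we use about $\sigma_k$ is that
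\begin{equation}\label{E:Sigma}
\sigma_k\text{ is carried by }S_k,\qquad \sigma_k(z)\leq C\eps^{d-1},\qquad \sigma_k\to\sigma\text{ weakly on }\bar D.
\end{equation}
The bound follows from (a) and (b). The convergence follows from (c): if $f\in\mathcal C(\bar D)$ has modulus of continuity $\omega$, then
$|\int f\,d\sigma_k-\int f\,d\sigma|\leq\sum_\lambda\sigma(\lambda)(\osc_\lambda f+\omega(2\alpha\eps))$.

(ii) In discrete time, \eqref{E:Lk} is computed along the step path, since it requires a path in $D^{(k)}$. The polygonal interpolation stays within $\eps$ of the step path. It may therefore be used, as a path in $\R^d$, for the first coordinate in Theorem \ref{T:Main}.
\end{remark}

\section{Main result and applications}

We write $\PP_y$ and $\P^x$ for the laws of $X^{(k)}$ and $X$ with given starting points. We write $\PP_{m_k}$ and $\P^m$ when the initial laws are $m_k$ and Lebesgue measure on $D$, normalized to have mass one. Spaces $\mathcal D$ of r.c.l.l.\ paths carry the Skorohod topology, and spaces $\mathcal C$ of continuous paths the uniform topology. The following statement contains \cite[Theorem 3.1]{Fan}.

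\begin{thm}\label{T:Main}
Let $D$ be a bounded Lipschitz domain. Let $\sigma_k$ be as in Definition \ref{D:Local}, or any measures satisfying \eqref{E:Sigma}. In both continuous and discrete time, and for every $T>0$,
\[
(X^{(k)},L^{(k)})\longrightarrow(X,L)\quad\text{in distribution}
\]
in $\mathcal D([0,T],\bar D\times\R_+)$ and in $\mathcal D([0,T],\bar D)\times\mathcal C([0,T],\R_+)$, in each of the following cases:
\begin{enumerate}
\item[(i)] under $\PP_{m_k}$ and $\P^m$;
\item[(ii)] under $\PP_{x_k}$ and $\P^x$, whenever $x_k\in D^{(k)}$ and $x_k\to x\in D$.
\end{enumerate}
\end{thm}

The application in \cite{Fan} is to the heat equation $\partial_tu=\frac12\Delta u$ with a Robin condition such as $\partial u/\partial\vec n=gu$, where $\vec n$ is the inward normal. For $f\in\mathcal C(\bar D)$ and continuous $g\geq0$ on $\R_+\times\bar D$, part (ii) and the continuous mapping theorem give
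\[
\EE_{x_k}\Big[f(X^{(k)}_t)\,e^{-\int_0^tg(t-s,X^{(k)}_s)\,dL^{(k)}_s}\Big]\longrightarrow
\E^x\Big[f(X_t)\,e^{-\int_0^tg(t-s,X_s)\,dL_s}\Big].
\]
The limit is the probabilistic solution with initial value $f$.

\section{Discrete trace inequality and Robin semigroups}\label{S:Trace}

We use the following textbook facts; see \cite{EG}. The boundary has a tangent plane $\sigma$-a.e.\ (Rademacher's theorem), and $\sigma(B(y,s))\geq s^{d-1}/C$ for $y\in\partial D$ and $s\leq1$. The trace map $W^{1,2}(D)\to L^2(\sigma)$ is bounded. Restrictions of functions in $\mathcal C^\infty(\R^d)$ are dense in $W^{1,2}(D)$, and a bounded function has uniformly bounded approximations (extend, truncate and mollify). Finally, a uniformly bounded sequence whose total variations are bounded on each open $U\Subset D$ is precompact in $L^1_{\rm loc}(D)$.

Let $\kappa=1/(2\sqrt d)$. Call $z\in S_k$ \emph{$r$-good} if there is a direction $e\in\{\pm e_1,\dots,\pm e_d\}$ with
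\begin{equation}\label{E:Good}
\dist(z+se,D^c)\geq\kappa s\qquad\text{whenever }\eps\leq s\leq r.
\end{equation}
Let $B_{k,r}$ be the set of vertices of $S_k$ which are not $r$-good. It is empty if $r<\eps$.

\begin{lem}\label{L:Rays}
We have $\#S_k\leq C\eps^{1-d}$, and $\beta(r):=\sup_k\sigma_k(B_{k,r})\to0$ as $r\downarrow0$.
\end{lem}

\begin{proof}
The open balls $B(z,2\alpha\eps)$, $z\in S_k$, have bounded overlap, and each has $\sigma$-measure at least $\eps^{d-1}/C$. This gives the first claim. With \eqref{E:Sigma} it also gives $\beta(r)\leq C\sigma(F_r)$, where
\[
F_r=\bigcup_k\bigcup_{z\in B_{k,r}}B(z,2\alpha\eps).
\]
These open sets decrease as $r\downarrow0$. So it suffices to show that a point $y\in\partial D$ with a tangent plane lies outside $F_r$ for small $r$.

The signed distance $\delta$ to $\partial D$, taken positive in $D$, is differentiable at such a point, and its gradient there is the inward unit normal $\vec n$. Choose a coordinate direction $e$ with $\vec n\cdot e\geq2\kappa$. If $z\in D$, $|z-y|<2\alpha\eps$ and $s\geq\eps$, then $z$ and $z+se$ are both within $(2\alpha+1)s$ of $y$. Hence
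\[
\delta(z+se)\geq\delta(z+se)-\delta(z)=s\,\vec n\cdot e+o(s)\qquad(s\to0),
\]
uniformly in such $z$ and $\eps$. For small $r$, therefore, \eqref{E:Good} holds for all $k$ and all $z\in S_k\cap B(y,2\alpha\eps)$. That is, $y\notin F_r$.
\end{proof}

The continuous time walk has generator $\A_kf(x)=(q\,v_k(x))^{-1}\sum_{y\sim x}(f(y)-f(x))$. Its Dirichlet form on $L^2(m_k)$ is
\[
\D_k(f,g)=\frac{\eps^{d-2}}2\sum_{\text{edges }\{x,y\}}(f(x)-f(y))(g(x)-g(y)).
\]

\begin{lem}[Trace inequality]\label{L:Trace}
There is a constant $C$ such that, for all $k$, all $r\geq\eps$ and all $f:D^{(k)}\to\R$,
\[
\int|f|\,d\sigma_k\leq\beta(r)\|f\|_\infty+\frac Cr\int|f|\,dm_k+C\sqrt{r\,\D_k(f,f)}.
\]
\end{lem}

\begin{proof}
The set $B_{k,r}$ accounts for the first term. Let $N=\lfloor r/\eps\rfloor$. For each $r$-good $z$ choose $e$ as in \eqref{E:Good}. The points $z_j=z+j\eps e$, $0\leq j\leq N$, form a path in $D^{(k)}$, and
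\begin{equation}\label{E:Telescope}
|f(z)|\leq\frac1N\sum_{j=1}^N|f(z_j)|+\sum_{j=1}^N|f(z_j)-f(z_{j-1})|.
\end{equation}
Among the paths with a given direction through a given vertex, take the one whose starting point $z$ is farthest back. Any other starts at some $z_j\in S_k$, and then $\kappa j\leq\alpha$ by \eqref{E:Good}. So each vertex, and hence each edge, lies on at most $2d(1+\alpha/\kappa)$ paths.

Multiply \eqref{E:Telescope} by $\sigma_k(z)\leq C\eps^{d-1}$ and sum over good $z$. Since $N\geq r/2\eps$ and $m_k\geq\eps^d/2d$, the first sums contribute at most $Cr^{-1}\int|f|\,dm_k$. The second sums have at most $N\,\#S_k\leq Cr\eps^{-d}$ terms in all. By the Cauchy--Schwarz inequality they contribute at most
\[
C\eps^{d-1}\,(r\eps^{-d})^{1/2}\,\big(\eps^{2-d}\D_k(f,f)\big)^{1/2}=C\sqrt{r\,\D_k(f,f)}.\qedhere
\]
\end{proof}

For $f:D^{(k)}\to\R$, let $\bar f$ equal $f(x)$ on the cube $x+[0,\eps)^d$, $x\in D^{(k)}$, and zero elsewhere. We write $f_k\conv f$ if the $f_k$ are uniformly bounded and $\bar f_k\to f$ in $L^2(D)$. This convergence is preserved by sums and products, and it holds for the restrictions of any $f\in\mathcal C(\bar D)$. Since $m_k=\eps^d$ at distance more than $\eps$ from the Lebesgue null set $\partial D$,
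\begin{equation}\label{E:Integrals}
f_k\conv f\quad\text{implies}\quad\int f_k\,dm_k\to\int_Df\,dx.
\end{equation}

\begin{lem}[Compactness]\label{L:Compact}
Suppose $\sup_k\big(\|u_k\|_\infty+\D_k(u_k,u_k)\big)<\infty$. Then every subsequence has a further subsequence along which $u_k\conv u$ for some $u\in W^{1,2}(D)$ and, for all $\varphi\in\mathcal C^\infty(\R^d)$,
\[
\D_k(u_k,\varphi)\to\D(u,\varphi),\qquad\int u_k\varphi\,d\sigma_k\to\int u\varphi\,d\sigma.
\]
\end{lem}

\begin{proof}
Let $\nabla_if(x)=(f(x+\eps e_i)-f(x))/\eps$ if $x\sim x+\eps e_i$, and $\nabla_if(x)=0$ otherwise. Then
\[
\D_k(f,g)=\frac12\sum_i\int_{\R^d}\bar{\nabla_if}\;\bar{\nabla_ig}\,dx,
\]
so the $\bar{\nabla_iu_k}$ are bounded in $L^2(\R^d)$. On each open $U\Subset D$ and for large $k$ they are the difference quotients of $\bar u_k$, and the total variation of $\bar u_k$ on $U$ is at most $\sum_i\|\bar{\nabla_iu_k}\|_{L^1}\leq C$. Along a subsequence, therefore, $u_k\conv u\in W^{1,2}(D)$ and $\bar{\nabla_iu_k}\to\1_D\,\partial_iu$ weakly in $L^2(\R^d)$. For smooth $\varphi$ we have $\bar{\nabla_i\varphi}\to\1_D\,\partial_i\varphi$ strongly, by bounded convergence. Hence $\D_k(u_k,\varphi)\to\D(u,\varphi)$ and $\D_k(\varphi,\varphi)\to\D(\varphi,\varphi)$.

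Now take uniformly bounded $\psi_n\in\mathcal C^\infty(\R^d)$ with $\psi_n\to u$ in $W^{1,2}(D)$. Apply Lemma \ref{L:Trace} to $u_k-\psi_n$, and the weak convergence in \eqref{E:Sigma} to $\psi_n\varphi$. This gives
\[
\limsup_k\Big|\int u_k\varphi\,d\sigma_k-\int\psi_n\varphi\,d\sigma\Big|
\leq C\Big(\beta(r)+\frac1r\|u-\psi_n\|_{L^1(D)}+\sqrt r\Big),
\]
with $C$ independent of $n$ and $r$. Let $n\to\infty$, using continuity of the trace, and then let $r\downarrow0$.
\end{proof}

For the continuous time walk put $P_t^{k,\theta}f(x)=\EE_x[e^{-\theta L^{(k)}_t}f(X^{(k)}_t)]$. The Feynman--Kac formula for finite chains gives $P^{k,\theta}_t=e^{-tH_k}$, where $H_k=-\A_k+\theta V_k$. Likewise $P_t^\theta=e^{-tH}$, where $H$ is the operator of the form \eqref{E:Robin}.

\begin{thm}[Convergence of Robin semigroups]\label{T:Semigroup}
If $f_k\conv f$, then $P_t^{k,\theta}f_k\conv P^\theta_tf$ for all $t>0$ and $\theta\geq0$.
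\end{thm}

\begin{proof}
Let $R_k=(1+H_k)^{-1}$, $R=(1+H)^{-1}$ and $u_k=R_kf_k=\int_0^\infty e^{-t}P_t^{k,\theta}f_k\,dt$. Then $\|u_k\|_\infty\leq\|f_k\|_\infty$, and for every $\varphi$,
\[
\D_k(u_k,\varphi)+\frac\theta2\int u_k\varphi\,d\sigma_k+\int u_k\varphi\,dm_k=\int f_k\varphi\,dm_k.
\]
The choice $\varphi=u_k$ bounds $\D_k(u_k,u_k)$. Each limit $u$ provided by Lemma \ref{L:Compact} then satisfies
\[
\D(u,\varphi)+\frac\theta2\int u\varphi\,d\sigma+\int_Du\varphi\,dx=\int_Df\varphi\,dx
\]
for smooth $\varphi$, hence for all $\varphi\in W^{1,2}(D)$. This says that $u=Rf$. So $R_kf_k\conv Rf$, and by iteration $p(R_k)f_k\conv p(R)f$ for every polynomial $p$.

The operators $R_k$ and $R$ are self-adjoint with spectrum in $[0,1]$. Moreover $P_t^{k,\theta}=\Phi(R_k)$ and $P_t^\theta=\Phi(R)$, where $\Phi(s)=e^{t(1-1/s)}$ and $\Phi(0)=0$. Since $\Phi$ is a uniform limit of polynomials on $[0,1]$ and $m_k$ is comparable to $\eps^d$, the spectral theorem gives the required convergence in $L^2(D)$. Finally, $\|P_t^{k,\theta}f_k\|_\infty\leq\|f_k\|_\infty$.
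\end{proof}

\section{Proof of main theorem}

In this section $Z^{(k)}=(X^{(k)},L^{(k)})$ refers to continuous time, $\hat Z^{(k)}=(\hat X^{(k)},\hat L^{(k)})$ refers to discrete time, and $Z=(X,L)$.

\begin{lem}\label{L:Fdd}
The finite-dimensional laws of $Z^{(k)}$ under $\PP_{m_k}$ converge to those of $Z$ under $\P^m$.
\end{lem}

\begin{proof}
Let $0=t_0<\dots<t_n$, $f_i\in\mathcal C(\bar D)$ and $\theta_i\geq0$. By the Markov property,
\begin{multline*}
\EE_{m_k}\Big[f_0(X_0^{(k)})\prod_{i=1}^nf_i(X^{(k)}_{t_i})\,e^{-\theta_i(L^{(k)}_{t_i}-L^{(k)}_{t_{i-1}})}\Big]\\
=\frac1{m_k(D^{(k)})}\int f_0\,P^{k,\theta_1}_{t_1-t_0}\Big(f_1\,P^{k,\theta_2}_{t_2-t_1}\big(f_2\cdots P^{k,\theta_n}_{t_n-t_{n-1}}f_n\big)\Big)\,dm_k.
\end{multline*}
By Theorem \ref{T:Semigroup}, used $n$ times, and \eqref{E:Integrals}, this converges to the same expression for $Z$. So the bounded variables $X^{(k)}_{t_i}$ and $\exp(L^{(k)}_{t_{i-1}}-L^{(k)}_{t_i})$ converge in all mixed moments, hence jointly in law. As $L$ is finite, we may take logarithms.
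\end{proof}

We build both walks from one jump chain $(J_n)$ and an independent sequence $(\xi_n)$ of i.i.d.\ exponential variables with mean one. Let $\tau_k$ be the continuous function with $\tau_k(0)=0$ and slope $\xi_n$ on $[nq,(n+1)q]$. Then we can take
\[
\hat X^{(k)}_t=J_{\lfloor t/q\rfloor}=X^{(k)}_{\tau_k(t)}.
\]

\begin{lem}\label{L:Clock}
For any initial laws and any $T>0$, we have, in probability,
\[
\sup_{t\leq T}|\tau_k(t)-t|\to0\qquad\text{and}\qquad
\frac{\sup_{t\leq T}|L^{(k)}_{\tau_k(t)}-\hat L^{(k)}_t|}{1+\hat L^{(k)}_T}\to0.
\]
\end{lem}

\begin{proof}
Let $q_n\leq q$ be the length of the $n$th holding interval of $\hat X^{(k)}$ within $[0,T]$. The two differences interpolate linearly the partial sums of $\sum_nq_n(\xi_n-1)$ and $\sum_nq_nV_k(J_n)(\xi_n-1)$. Given $J$, the summands are independent and centered. The total variances are at most $qT$ and $q\|V_k\|_\infty\hat L^{(k)}_T\leq C\eps\hat L_T^{(k)}$, respectively. Apply Kolmogorov's maximal inequality conditionally on $J$.
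\end{proof}

Call a sequence of processes \emph{$C$-tight} if, on each bounded interval, the modulus of continuity $w(\cdot,\eta)$ tends to zero in probability as $k\to\infty$ and then $\eta\downarrow0$. Together with convergence of finite-dimensional laws to those of a continuous process, this implies convergence in the Skorohod topology \cite[Section 13]{Bil}.

\begin{lem}\label{L:Tight}
Under $\PP_{m_k}$ the sequence $Z^{(k)}$ is $C$-tight.
\end{lem}

\begin{proof}
By monotonicity, on $[0,T]$ we have $w(L^{(k)},T/n)\leq2\max_{i\leq n}(L^{(k)}_{iT/n}-L^{(k)}_{(i-1)T/n})$. So $L^{(k)}$ is $C$-tight by Lemma \ref{L:Fdd} and the continuity of $L$.

The chain $J$ is stationary and reversible. With $b(y)=\EE_y[J_1]$ and $n$ even,
\[
J_n-J_0=\sum_{j<n,\ j\text{ odd}}\big(J_{j+1}-b(J_j)\big)-\sum_{j<n,\ j\text{ odd}}\big(J_{j-1}-b(J_j)\big).
\]
The first sum consists of martingale differences bounded by $2\eps$. The second has the same law, by the reversal $j\mapsto n-j$. Burkholder's inequality gives
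\begin{equation}\label{E:Fourth}
\EE_{m_k}|J_{l+n}-J_l|^4\leq Cn^2\eps^4,
\end{equation}
and adding one step extends this to odd $n$. By Kolmogorov's criterion the polygonal interpolations of $\hat X^{(k)}$ are $C$-tight. Hence so is $\hat X^{(k)}$, and by Lemma \ref{L:Clock} so is $X^{(k)}=\hat X^{(k)}\circ\tau_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
It suffices to work in $\mathcal D([0,T],\bar D\times\R_+)$. Indeed, the coordinate projections are continuous, and the Skorohod topology restricted to continuous paths is the uniform topology.

\smallskip
\emph{Part (i) in continuous time} follows from Lemmas \ref{L:Fdd} and \ref{L:Tight}.

\smallskip
\emph{Part (ii) in continuous time.} Let $F$ be a path functional with $|F|\leq1$ which is $1$-Lipschitz for the Skorohod metric, and hence for the uniform distance. Put $U_k(y)=\EE_yF(Z^{(k)})$ and $U(y)=\E^yF(Z)$. We must show that $U_k(x_k)\to U(x)$. Take $r<1/4$ with $B(x,3r)\subset D$. We claim that for large $k$,
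\begin{equation}\label{E:Osc}
\osc_{B(x,r^3)}U_k+\osc_{B(x,r^3)}U\leq Cr,
\end{equation}
with $C$ independent of $r$.

Start two walks on the whole lattice $\eps\Z^d$ from $y,y'\in B(x,r^3)$. Let corresponding coordinates move independently until they meet, and together afterwards. Put $s=r^3$. By the reflection principle in one dimension, the walks have not merged by time $s$ with probability at most $C|y-y'|/\sqrt s\leq Cr$. By Doob's inequality, one of them leaves $B(x,2r)$ by time $s$ with probability at most $Cs/r^2=Cr$. For large $k$, the walk on $D^{(k)}$ has the same jump rates in $B(x,2r)$ as the free walk, and $V_k=0$ there. So we can let two copies of $X^{(k)}$ follow the free walks until time $s$ or their exit from this ball, and move together after time $s$ if they agree then. Outside an event of probability $Cr$, the two paths of $Z^{(k)}$ stay within $4r$ of each other forever. This bounds the oscillation of $U_k$. The same coupling of Brownian motions bounds that of $U$, which proves \eqref{E:Osc}.

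Let $g$ be a continuous probability density supported in $B(x,r^3)$. Part (i), applied to $g(X_0)F(Z)$, gives $\int gU_k\,dm_k\to\int gU\,dx$. Also $\int g\,dm_k\to1$. By \eqref{E:Osc}, $\limsup_k|U_k(x_k)-U(x)|\leq Cr$. Now let $r\downarrow0$.

\smallskip
\emph{Discrete time.} In either case, $Z^{(k)}$ converges on $[0,T+1]$ to the continuous process $Z$. By the first limit in Lemma \ref{L:Clock}, $Z^{(k)}\circ\tau_k\to Z$ in law on $[0,T]$. By the second, $\hat L^{(k)}_T\leq1+2L^{(k)}_{\tau_k(T)}$ with probability tending to one, so $\hat L_T^{(k)}$ is tight. The second limit now gives $\sup_{t\leq T}|\hat Z^{(k)}_t-Z^{(k)}_{\tau_k(t)}|\to0$ in probability.
\end{proof}

\begin{remark}\label{R:Graph}
The edges of $D^{(k)}$ are not spelled out in \cite{Fan}, which refers to \cite{BC08} for the walk. We have used the adjacency rule $|x-y|=\eps$ of \cite[Section 2]{BC08} and \cite{DPS}. Those papers keep only the vertices joined to a fixed base point by lattice segments in $D$, and our proof covers this choice too. As $D$ is connected, all lattice points of a given compact subset of $D$ are kept for large $k$. For a good vertex $z$, the segment $[z_1,z_N]$ lies in $D$ and $\dist(z_N,D^c)\geq\kappa r/2$. So Lemma \ref{L:Trace} holds for $k\geq k_0(r)$, which is all we used.

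One could also delete each edge whose segment leaves $D$, as in \cite{CF}. This is harmless if $\partial D$ is $\mathcal C^1$ near $\sigma$-almost every point. In that case Lemma \ref{L:Rays} still holds when $[z,z+\eps e]\subset D$ is added to \eqref{E:Good} for $\eps\leq r$. For general Lipschitz domains the statement itself fails under this rule, as the next example shows.
\end{remark}

\begin{example}
Let $\psi$ vanish outside $(-2,2)$ and be linear between consecutive integers, with $\psi(0)=-1$ and $\psi(\pm1)=1$. Put $\delta_j=4^{-j-2}$. For $j=1,2,\dots$, let $Q_j$ consist of the odd multiples $p$ of $2^{-j}$ in $(0,1)$ for which $[p-2\delta_j,p+2\delta_j]$ misses all intervals selected at earlier stages. A point of $Q_i$, $i<j$, excludes at most $8\delta_i2^j$ candidates, so $\#Q_j\geq2^{j-2}$. Define
\[
\phi(t)=\sum_j\sum_{p\in Q_j}\delta_j\,\psi\Big(\frac{t-p}{\delta_j}\Big),\qquad
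D=\{x\in(-2,2)^3:\ x_2>\phi(x_1-x_2)\ \text{ or }\ x_3>0\}.
\]
The function $\phi$ is $2$-Lipschitz. Near each boundary point, $D$ agrees with an L-shaped prism or with a Lipschitz epigraph in the direction $(1,1,1)$. So $D$ is a Lipschitz domain.

For $p\in Q_k$ and $-2<t\leq0$, the point $(p,0,t)$ is in $D$, while $(p\pm\delta_k,0,t)$ and $(p,\pm\delta_k,t)$ are not. Once the edges leaving $D$ are deleted, the lattice points on this line form a dead end attached at $(p,0,\eps)$. Let $W_k$ be the set of vertices in these dead ends with $t\leq-1$. Take pieces $\lambda$ of diameter $O(\eps)$ and $\alpha$ large, and let $D^{(k)}_\lambda$ consist of all vertices within $\alpha\eps$ of $\lambda$. Then $\sigma_k(W_k)\geq c_0>0$ for all large $k$.

The stationary walk starts in one of these dead ends with probability $O(\eps)$. There are at most $\eps^{-1}$ entrance edges, each crossed at mean rate $O(\eps)$. By gambler's ruin, each entry leads to $W_k$ with probability $O(\eps)$. So $W_k$ is visited by time $T$ with probability $O(\eps)$. By Fatou's lemma, any limit in law of $L_T^{(k)}$ has mean at most $T(\sigma(\partial D)-c_0)/(2|D|)$, which is less than $\E^m[L_T]$.
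\end{example}

\section{Extensions}

{\bf Variable coefficients.} Let $c,\rho\in\mathcal C(\bar D)$ be strictly positive. Let $Y$ be the reflected diffusion, with continuous transition density, whose form on $L^2(\rho\,dx)$ is $\frac12\int_Dc\,\nabla f\cdot\nabla g\,dx$. Let $L$ be its additive functional with Revuz measure $\sigma/2$. Take symmetric edge weights $c_k(x,y)$ and vertex weights $\rho_k(x)$ in $[1/C,C]$ such that
\[
c_k(x,y)-c(x)\to0\quad\text{and}\quad\rho_k(x)-\rho(x)\to0
\]
uniformly for $x$ in compact subsets of $D$. Redefine $m_k=\eps^d\rho_k$, in \eqref{E:Lk} as well. Let $Y^{(k)}$ jump from $x$ to $y\sim x$ at rate $\eps^{d-2}c_k(x,y)/(2m_k(x))$, and let $\A_k$ be its generator. In discrete time, each holding time is replaced by its mean.

The biased walks of \cite[Section 6]{Fan} are of this type for large $k$, with $c=e^{2h}$ and $\rho=e^{2h}/a$. The limit is the diffusion specified there by the matrix $aI$ and the density $\rho$; its generator is $\frac a2(\Delta+2\nabla h\cdot\nabla)$.

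\begin{thm}\label{T:MainY}
Theorem \ref{T:Main} holds for $(Y^{(k)},L^{(k)})$ and $(Y,L)$, with $\rho\,dx$ in place of Lebesgue measure.
\end{thm}

For part (ii) of this extension we quote the interior H\"older estimate of Nash and Moser. There are $C$ and $\gamma\in(0,1]$, independent of $k$, with the following property. Suppose that $R\geq\eps$, $B(y,2R)\subset D$, $|u|\leq1$, and $\partial_tu=\A_ku$ on $Q=(t-R^2,t]\times B(y,R)$. Then
\begin{equation}\label{E:Holder}
|u(t,y)-u(t',y')|\leq C\Big(\frac{|t-t'|^{1/2}+|y-y'|+\eps}R\Big)^\gamma,\qquad(t',y')\in Q.
\end{equation}
This is a statement about uniformly elliptic weights on the whole lattice. It follows from the parabolic Harnack inequality of \cite{Del}, with loops accounting for the vertex weights. It holds for $Y$ with $\eps=0$; see \cite{Sturm}.

\begin{proof}[Proof of Theorem \ref{T:MainY}]
The new forms and measures are comparable to the old ones, so Lemma \ref{L:Trace} stands. In Lemma \ref{L:Compact}, $\nabla_i\varphi(x)$ acquires the factor $c_k(x,x+\eps e_i)$, and the product converges strongly to $\1_D\,c\,\partial_i\varphi$. The limit in \eqref{E:Integrals} becomes $\int_Df\rho\,dx$. Theorem \ref{T:Semigroup} and Lemma \ref{L:Fdd} follow as before.

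All mean holding times are comparable to $\eps^2$, so the conditional variance bounds in Lemma \ref{L:Clock} persist. The jump chain is reversible for the law proportional to $\sum_yc_k(x,y)$. This law is comparable to $m_k$, so \eqref{E:Fourth} holds. The discrete time walk is a time change of $t\mapsto J_{\lfloor t/\eps^2\rfloor}$ with uniformly bounded slope, so Lemma \ref{L:Tight} holds too.

It remains to replace \eqref{E:Osc}. Let $s=r^3$, $\eps\leq r^3$ and $y,y'\in B(x,r^3)$. First apply \eqref{E:Holder} with $R=r/2$ to the probability of leaving $B(x,2r)$ by time $t$, extended by zero to $t<0$. Comparing times $s$ and $0$ bounds this probability at time $s$ by $Cr^{\gamma/2}$. Next apply \eqref{E:Holder} with $R=\sqrt s$ to $u(t,y)=\PP_y(Y^{(k)}_t\in A)$, for an arbitrary set $A$. It shows that the laws of $Y^{(k)}_s$ from $y$ and $y'$ differ by at most $Cr^{\gamma/2}$ in total variation. Couple these positions maximally, and let the paths continue together when they agree. The same argument applies to $Y$. We obtain \eqref{E:Osc} with $Cr^{\gamma/2}$ on the right, which suffices.
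\end{proof}

\noindent{\bf Other mesh sizes.} The proofs of Theorems \ref{T:Main} and \ref{T:MainY} never use that the lattices are nested. Both results therefore hold for any sequence $\eps_k\to0$.

\end{document}
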